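\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calT}{{\mathcal T}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemmaanddef}[theorem]{Lemma and Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Intersecting tropical Psi-classes by merging exponents]
{Intersecting Psi-classes on tropical $\calM_{0,n}$ by merging exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M.~Kerber and H.~Markwig which
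describes all products of Psi-classes, in any codimension, on the moduli
space of rational tropical curves. The main step shows that a suitably
normalized weight does not change when the exponents of two leaves at the
same vertex are merged. This reduces the theorem to counting the subsets
of a given size in a finite set. No summation identity, forgetful map or
result from algebraic geometry is needed.
\end{abstract}

\maketitle

\section{Introduction}

The points of the tropical moduli space $\calM_{0,n}$ are metric trees
with leaves $1,\ldots,n$ whose vertices are at least $3$-valent. The trees
of a fixed shape fill out a cone, and these cones form a fan of dimension
$n-3$. G.~Mikhalkin's Psi-class $\Psi_i$ (see \cite{M}) is made up of the
cones of codimension one in which the $4$-valent vertex carries the leaf
$i$, each taken with weight one.

Using the intersection theory of L.~Allermann and J.~Rau (\cite{AR}),
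M.~Kerber and H.~Markwig determined all products
$\Psi_1^{k_1}\cdots\Psi_n^{k_n}$: the weight of a cone is a product of
multinomial coefficients, one for each vertex of the tree (see \cite{KM},
theorem 4.1). They multiply by one Psi-class at a time. Each new weight
then appears as a sum over the ways to split a vertex, and they evaluate
this sum by two identities for falling powers, each of which takes a
double induction.

E.~Katz later identified the $0$-dimensional products with their algebraic
counterparts by toric methods (\cite{K}), and A.~Gross obtained such a
correspondence in all codimensions (\cite{Gr}). The weights can then be
taken from the classical formula on $\overline{M}_{0,n}$, which is usually
derived from the string equation. J.~Rau established the string equation
within tropical geometry (\cite{R}). A proof along these lines needs the
pull-back of Psi-classes under forgetful maps, the projection formula, and
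a reduction from an arbitrary cone to the vertices of its tree. An
extension of the theorem to heavy/light Hassett spaces is due to
M.~A.~Hahn and S.~Li (\cite{HL}).

The purpose of this note is to prove the full theorem without any of these
tools. We keep the induction of \cite{KM}, but we never evaluate the
general sum. To write this sum down, one chooses two auxiliary edges at
the vertex that is split. The weight does not depend on this choice, and
after multiplication by $k_1!\cdots k_n!$ the sum does not involve the
exponents of the two chosen edges. So these two exponents can be merged
into one, and the step can be repeated with another pair. At the end all
terms of the sum are equal, and it only remains to count them. To our
knowledge this argument is new. The splitting formula to which we apply it
is known (see remark \ref{rem-credit}).

In section 2 we fix the notation and state the facts that we quote. They
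are the ones needed to define the products: $\calM_{0,n}$ is a balanced
fan, and taking divisors of rational functions is a commutative operation
on cycles. In section 3 we replace the functions used in \cite{KM} by
distances in the tree and read off the splitting formula. The theorem is
proved in section 4. No result of \cite{KM} is used.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$ and assume $n\geq 4$, since $\calM_{0,3}$ is
a point and there is nothing to prove for it.

A \emph{type} is a tree $C$ with $n$ unbounded edges, called leaves and
labeled by $[n]$, in which every vertex $V$ has valence $\val(V)\geq 3$.
The word \emph{edge} covers both leaves and bounded edges. A leaf lies
\emph{behind} an edge $a$ at $V$ if the path from $V$ to this leaf begins
with $a$; in particular, a leaf lies behind itself. A \emph{tropical
curve} is a type with a positive length on each bounded edge, and
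$\calM_{0,n}$ is the set of tropical curves.

The \emph{distance vector} $x\in\RR^{\binom n2}$ of a curve has as its
entry $x_{st}$ the total length of the bounded edges between the leaves
$s$ and $t$. For $I\subset[n]$ with $2\leq|I|\leq n-2$, let
$v_I\in\RR^{\binom n2}$ have the entry $1$ at the pairs with exactly one
element in $I$, and $0$ elsewhere. For a bounded edge $e$ we put
$v_e=v_I$, where $I$ is the set of leaves on either side of $e$. The
distance vector is the linear combination of the $v_e$ whose coefficients
are the edge lengths. Let
\[
  \Phi_n:\RR^n\to\RR^{\binom n2},\quad y\mapsto(y_s+y_t)_{\{s,t\}},
  \qquad\text{and}\qquad Q_n=\RR^{\binom n2}/\im(\Phi_n).
\]
As $\Phi_n$ is injective, $\dim Q_n=\binom n2-n=\binom{n-1}2-1$. We give
$Q_n$ the lattice generated by the $v_I$.

\begin{theorem}[see \cite{GKM}, section 3, and \cite{SS}]
The distance vector embeds $\calM_{0,n}$ into $Q_n$ as a simplicial fan of
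pure dimension $n-3$. It has one cone $\sigma(C)$ for each type $C$,
spanned by the vectors $v_e$ of the bounded edges of $C$. With weight one
on all maximal cones, this fan is balanced.
\end{theorem}

The $v_e$ form a lattice basis of the span of $\sigma(C)$, so they serve
as primitive normal vectors. Indeed, take leaves $p,q$ behind two further
edges at one end of $e$, and $s,t$ likewise at the other end. The linear
form $\frac12(x_{ps}+x_{qt}-x_{pq}-x_{st})$ on $Q_n$ is integral on every
$v_I$, and on $\sigma(C)$ it is the length of $e$.

All our cycles consist of cones of this fan, so the definitions of
\cite{AR} take the following form. We write $C'/e=C$ if contracting the
bounded edge $e$ of the type $C'$ gives $C$. A \emph{$d$-cycle} $Z$
assigns an integer $\omega_Z(C)$ to each type, zero unless $C$ has $d$
bounded edges, such that $\sum_{C'/e=C}\omega_Z(C')v_e$ lies in the span
of $\sigma(C)$ for every $C$. Let $h:\calM_{0,n}\to\RR$ be linear on each
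cone and integral on the $v_I$. Its \emph{divisor} $h\cdot Z$ on $Z$ has
the weights
\begin{equation}\label{eq-div}
  \omega_{h\cdot Z}(C)=\sum_{C'/e=C}\omega_Z(C')\,h(v_e)
  -h_C\Big(\sum_{C'/e=C}\omega_Z(C')\,v_e\Big),
\end{equation}
where $h_C$ is the linear extension of $h|_{\sigma(C)}$ to the span of
$\sigma(C)$. This expression is additive in $h$, and it vanishes if $h$ is
the restriction of a linear form on $Q_n$. By proposition 3.7 of
\cite{AR}, $h\cdot Z$ is a $(d-1)$-cycle, and
$h\cdot(h'\cdot Z)=h'\cdot(h\cdot Z)$.

\section{Psi-classes as divisors of distance functions}

Fix a leaf $i$, and let $\calT_i$ be the set of the $\binom{n-1}2$ pairs
in $[n]\setminus\{i\}$. For $S=\{s,t\}\in\calT_i$ consider the linear form
\[
  \ell_S(x)=\tfrac12(x_{is}+x_{it}-x_{st})
\]
on $\RR^{\binom n2}$. For $y\in\RR^n$ and $i\notin I$, the definitions give
\begin{equation}\label{eq-ell}
  \ell_S(\Phi_n(y))=y_i,\qquad
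  \ell_S(v_I)=\begin{cases}1&\text{if }S\subset I,\\
                           0&\text{otherwise.}\end{cases}
\end{equation}
We first use these forms to describe the function by which \cite{KM}
defines the intersection with $\Psi_i$.

\begin{lemmaanddef}\label{lem-f}
For $x\in\RR^{\binom n2}$ there are unique numbers $\lambda_S$ with
minimum $0$ such that $x=\sum_{S\in\calT_i}\lambda_Sv_S$ in $Q_n$, namely
\[
  \lambda_S=\ell_S(x)-\min_{T\in\calT_i}\ell_T(x).
\]
We define $f_i:Q_n\to\RR$ by $f_i(x)=\sum_{S\in\calT_i}\lambda_S$.
\end{lemmaanddef}

\begin{proof}
By \eqref{eq-ell}, the $\ell_S$ induce a linear map
$Q_n\to\RR^{\calT_i}/\RR(1,\ldots,1)$ which sends the vectors $v_S$,
$S\in\calT_i$, to the classes of the unit vectors. This is a surjection
between spaces of equal dimension, hence an isomorphism. Thus
$x=\sum\lambda_Sv_S$ holds in $Q_n$ if and only if $\ell_S(x)-\lambda_S$
is independent of $S$.
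\end{proof}

For $S=\{s,t\}\in\calT_i$, let $g_S:\calM_{0,n}\to\RR$ assign to a curve
the total length of the bounded edges that separate $i$ from both $s$ and
$t$. This is the distance from the vertex of $i$ to the path between $s$
and $t$. It is linear on each cone.

\begin{lemma}\label{lem-g}
For every $S\in\calT_i$, the function $f_i-\binom{n-1}2g_S$ on
$\calM_{0,n}$ is the restriction of an integral linear form on $Q_n$.
\end{lemma}

\begin{proof}
Let $x$ be the distance vector of a curve. By \eqref{eq-ell} we have
$\ell_T(x)=g_T(x)\geq0$ for all $T\in\calT_i$. This number is $0$ if the
two leaves in $T$ lie behind different edges at the vertex of $i$, and
such a $T$ exists because that vertex is at least $3$-valent. Lemma
\ref{lem-f} therefore gives $f_i(x)=\sum_T\ell_T(x)$. So the function in
question is $\sum_T(\ell_T-\ell_S)$, which is an integral linear form on
$Q_n$ by \eqref{eq-ell}.
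\end{proof}

\begin{definition}[see \cite{KM}, section 3]
For a cycle $Z$ we put $\Psi_i\cdot Z=\binom{n-1}2^{-1}f_i\cdot Z$. For
$k\in\ZZ_{\geq0}^n$, the product $\Psi^k=\Psi_1^{k_1}\cdots\Psi_n^{k_n}$
is obtained by applying these commuting operations to $\calM_{0,n}$.
\end{definition}

By lemma \ref{lem-g} we have $\Psi_i\cdot Z=g_S\cdot Z$ for \emph{every}
$S\in\calT_i$. We may thus adapt $S$ to the cone whose weight we want to
know.

\begin{proposition}\label{prop-split}
Let $Z$ be a cycle, $C$ a type, and $V$ the vertex of $C$ carrying the
leaf $i$. Choose any two further edges $a\neq b$ at $V$, and let $M$ be
the set of edges at $V$ other than $i,a,b$. For
$\emptyset\neq A\subset M$, let $C_A$ be the type in which $V$ is replaced
by two vertices joined by a new edge, the first carrying $\{i\}\cup A$ and
the second carrying $\{a,b\}\cup(M\setminus A)$. Then
\[
  \omega_{\Psi_i\cdot Z}(C)=\sum_{\emptyset\neq A\subset M}\omega_Z(C_A).
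\]
\end{proposition}

\begin{proof}
Take leaves $s$ and $t$ behind $a$ and $b$, and apply \eqref{eq-div} to
$h=g_{\{s,t\}}$. In $C$, the paths from $V$ to $s$ and to $t$ meet only in
$V$. So $h$ vanishes on $\sigma(C)$, and the second term of \eqref{eq-div}
is zero. In the first term, $h(v_e)$ is $1$ if $e$ separates $i$ from both
$s$ and $t$, and $0$ otherwise. The former holds exactly if $e$ is
contracted to $V$ and has $i$ at one end and $a,b$ at the other, that is,
if $C'$ is one of the $C_A$. The set $A$ is non-empty because $C'$ has no
$2$-valent vertex.
\end{proof}

For $Z=\calM_{0,n}$ and $\sigma(C)$ of codimension one, the sum is $1$ if
$\val(V)=4$ and $0$ if $\val(V)=3$. Hence $\Psi_i\cdot\calM_{0,n}$ is
indeed Mikhalkin's Psi-class.

\begin{remark}\label{rem-credit}
Proposition \ref{prop-split} is a tropical form of the classical
expression of $\psi_i$ as the sum of the boundary divisors separating $i$
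from $s$ and $t$ (see e.g.\ \cite{Ge}, section 4, and \cite{R} for
tropical boundary divisors). The same sums occur in remark 3.4 of
\cite{KM}, inside a minimum over all pairs $S$. The numbers $\ell_S(x)$
are the Gromov products of the tree metric with base point $i$. They also
appear as coordinates of the tropical Kapranov maps of \cite{GLRS}.
\end{remark}

\section{Products of tropical Psi-classes}

Let $k\in\ZZ_{\geq0}^n$. We call $k_j$ the \emph{exponent} of the leaf
$j$, and we give each bounded edge the exponent $0$. For a set $A$ of
edges, $K(A)$ denotes the sum of their exponents. The set of leaves at a
vertex $V$ is denoted by $I_V$. We say that a type $C$ \emph{fits} $k$ if
\[
  \val(V)=K(I_V)+3\qquad\text{for all vertices $V$ of $C$.}
\]
In this case $\dim\sigma(C)=n-3-\sum_V(\val(V)-3)=n-3-K([n])$.

\begin{theorem}[\cite{KM}, theorem 4.1]\label{thm-main}
The product $\Psi_1^{k_1}\cdots\Psi_n^{k_n}$ is the subfan of
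$\calM_{0,n}$ whose maximal cones are the $\sigma(C)$ for which $C$ fits
$k$. Such a cone has the weight
\[
  \frac{\prod_VK(I_V)!}{k_1!\cdots k_n!},
\]
where $V$ runs through the vertices of $C$.
\end{theorem}

\begin{proof}
Put $N_k(C)=k_1!\cdots k_n!\cdot\omega_{\Psi^k}(C)$. We have to show that
$N_k(C)=\prod_V(\val(V)-3)!$ if $C$ fits $k$, and that $N_k(C)=0$
otherwise. We use induction on the degree $K([n])$. For $k=0$ the claim
says that $\calM_{0,n}$ has weight one on each $3$-valent type.

Now let $k_i\geq1$, and let $k'$ arise from $k$ by lowering $k_i$ by one.
Fix a type $C$, take $V,a,b,M$ as in proposition \ref{prop-split}, and put
$m=|M|=\val(V)-3$. The proposition gives
\[
  N_k(C)=k_i\sum_{\emptyset\neq A\subset M}N_{k'}(C_A).
\]
The two new vertices of $C_A$ have the valences $|A|+2$ and $m-|A|+3$. At
these vertices, the conditions for $C_A$ to fit $k'$ read
\[
  |A|=k_i+K(A)\qquad\text{and}\qquad m-|A|=K(I_V)-k_i-K(A).
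\]
Their sum is $m=K(I_V)$, and the other vertices are unaffected. So $C_A$
fits $k'$ if and only if $C$ fits $k$ and $|A|=k_i+K(A)$. By the induction
hypothesis, $N_k(C)=0$ if $C$ does not fit $k$. If $C$ fits $k$, we obtain
\begin{equation}\label{eq-sum}
  N_k(C)=W\cdot k_i\sum_{\substack{A\subset M\\|A|=k_i+K(A)}}
  (|A|-1)!\,(m-|A|)!,
\end{equation}
where $W=\prod_{V'\neq V}(\val(V')-3)!$ depends only on $C$ and $i$. It
remains to show that $N_k(C)=W\cdot m!$.

Equation \eqref{eq-sum} holds for every choice of $a,b$, and for every $k$
of the given degree such that $k_i\geq1$ and $C$ fits $k$. \emph{Its left
hand side does not depend on the choice of $a$ and $b$, and its right hand
side does not involve $k_a$ and $k_b$.}

Suppose that two leaves at $V$ other than $i$ have positive exponents.
Choose them as $a$ and $b$, and let $\tilde k$ arise from $k$ by replacing
$(k_a,k_b)$ with $(k_a+k_b,0)$. Then $\tilde k$ has the same degree and
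the same $i$-th entry as $k$, and $C$ fits $\tilde k$. The right hand
sides of \eqref{eq-sum} for $k$ and $\tilde k$ are identical, so
$N_k(C)=N_{\tilde k}(C)$.

This step lowers the number of positive exponents. Repeating it, we may
assume that at most one leaf at $V$ other than $i$ has a positive
exponent. Choose $a,b$ once more, so that this leaf, if there is one, is
$a$. Then $K(A)=0$ for all $A\subset M$, and the sum in \eqref{eq-sum}
runs over the subsets of $M$ with $k_i$ elements. As
$1\leq k_i\leq K(I_V)=m$, we get
\[
  N_k(C)=W\cdot k_i\binom m{k_i}(k_i-1)!\,(m-k_i)!=W\cdot m!.\qedhere
\]
\end{proof}

The type with a single vertex gives the following special case.

\begin{corollary}
If $k_1+\cdots+k_n=n-3$, then $\Psi_1^{k_1}\cdots\Psi_n^{k_n}$ is the
origin with the weight $\binom{n-3}{k_1,\ldots,k_n}$.
\end{corollary}

\begin{remark}
The value of the general sum now comes out as a by-product. Let $M$ be a
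set of $m$ leaves with arbitrary exponents, and let $1\leq c\leq m-K(M)$.
Apply \eqref{eq-sum} to the origin of $\calM_{0,m+3}$, with $k_i=c$,
$k_a=m-c-K(M)$ and $k_b=0$. This gives
\[
  c\sum_{\substack{A\subset M\\|A|=c+K(A)}}(|A|-1)!\,(m-|A|)!=m!.
\]
The case $c=1$ is the identity to which lemma A.1 of \cite{KM} is reduced.
The formula itself is classical: it is the coefficientwise form of
A.~Hurwitz's identity
\[
  (x+y+z_M)^m=\sum_{A\subset M}x\,(x+z_A)^{|A|-1}
  (y+z_{M\setminus A})^{m-|A|},\qquad z_A=\sum_{j\in A}z_j
\]
(see \cite{H}, \cite{P}). Related multinomial identities were proved by
J.~Qi for computations in the Chow ring of $\overline{M}_{0,n}$ (see
\cite{Q}).
\end{remark}

\begin{example}[Psi-classes on $\calM_{0,7}$]
Consider $\Psi_1\Psi_2\Psi_3\Psi_4$ at the origin, and take $i=1$. For
$(a,b)=(2,3)$, the sum \eqref{eq-sum} has terms of two kinds. The sets
$\{5\},\{6\},\{7\}$ contribute $6$ each, and the sets
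$\{4,5\},\{4,6\},\{4,7\}$ contribute $2$ each. Instead of adding these,
the proof merges first the pair $(2,3)$ and then the pair $(2,4)$:
\[
  N_{(1,1,1,1,0,0,0)}=N_{(1,2,0,1,0,0,0)}=N_{(1,3,0,0,0,0,0)}.
\]
For the last vector and $a=2$, only the four one-element subsets of $M$
contribute, so the common value is $4\cdot3!=24$. Dividing by the
factorials of the exponents, we find the weights $24$, $12$ and $4$ for
$\Psi_1\Psi_2\Psi_3\Psi_4$, $\Psi_1\Psi_2^2\Psi_4$ and $\Psi_1\Psi_2^3$.
\end{example}

\end{document}
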